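# Curvature as Noise: Sharp Thresholds for Fibre Learning from Corrupted Correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hypoelliptic and vector diffusion maps treat correspondences between nearby data objects as parallel transports on a fibre bundle. We determine how few correct correspondences suffice to recover the neighbors and their transports when the other correspondences are random outliers. For every principal bundle with compact structure group over a closed manifold, with measurement noise at or above the holonomy scale, we find the exponent of the statistical threshold. We also give a polynomial-time algorithm with a matching lower bound for functions of degree up to $n^c$. The algorithm can succeed polynomially below the spectral threshold. We then turn to *exact* parallel transport on the unit tangent bundle of $S^2$, in the random rewiring model of cryo-electron microscopy. With $n$ objects and $m=n^\mu\le\sqrt n$ neighbors each, the critical fraction of correct edges, in the same algorithmic sense, is $m^{-2(1-\mu)/(2-\mu)}$. It is $m^{-1}$ with unlimited computation, and also $m^{-1}$ in polynomial time if the connection is flat. Thus curvature opens a statistical–computational gap of the same size as noise at the holonomy scale.

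**Contents.** 1. Introduction · 2. Motivating the Threshold · 3. Fibre Learning with Outliers: The Formulation · 4. Thresholds on Principal and Unit Tangent Bundles · 5. The Random Rewiring Model on $\mathrm{SO}(3)$ · 6. Discussion and Future Work · A. The Geometry of Short Loops · B. Proofs of Theorems 4.1, 4.2, 4.3, and 4.5

## 1. Introduction

Comparing two images or shapes usually produces both a similarity score and an alignment. Diffusion maps [5] use the scores. Vector diffusion maps [21] and Gao's hypoelliptic, later called horizontal, diffusion maps (HDM) [10, 11] also use the alignments, and interpret them as parallel transports. Gao calls the recovery of the underlying bundle *fibre learning*. His premise is that correspondences contain information which the scores have lost.

This information matters most when the neighborhood graph is itself unreliable. In cryo-electron microscopy, noise can make most apparent neighbors false, with meaningless alignments. Singer, Zhao, Shkolnisky and Hadani [22] described this by the *random rewiring model*: true edges carry exact parallel transport on the sphere, and the other edges are random and carry random rotations. Fan, Gao and Zhao [7, 8, 9] improved robustness in this model by combining many irreducible representations. Perturbation analyses of these spectral methods need the number $D$ of correct edges per object to exceed the square root of the number $k$ of false ones. They leave open how much corruption can actually be tolerated.

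Two neighboring problems are better understood. In group synchronization the connection is flat and there is no base manifold to learn. Wang and Singer [24] observed that exact measurements can then be identified by consistent cycles when $D$ is any positive power of $n$; see [14, 15] for practical cycle methods. In the stochastic block model there are no correspondences. With many communities, its computational threshold was identified by Chin, Mossel, Sohn and Wein [4] and by Carpentier, Giraud and Verzelen [2, 3]. It has the form of the log-density threshold for dense subgraphs [1]. A geometric model without correspondences is studied in [16].

In this paper we find the thresholds when the base manifold and the connection are both hidden. Suppose that each object has about $m$ true neighbors, and that the correspondences resolve $K$ distinct elements of the structure group. The algorithmic threshold is
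$$D_*=k^{\min\{1/2,\ \log m/\log(nK)\}} .$$
Above it we give a polynomial-time algorithm. Below it we prove that functions of degree $n^c$ fail. Such lower bounds are the customary evidence for hardness of estimation [20, 23]. They do not rule out all polynomial-time algorithms.

Our main geometric result concerns exact transports, for which $K$ appears to be infinite. On the sphere, with neighborhoods of radius $r$ and in a range of sparse graphs, the formula holds with the finite value $K=r^{-2}$ dictated by holonomy.

The algorithms adapt path counting [4, 12] and the balanced motifs of [2, 3] to connections. The lower bound needs a different method from [2, 20, 23], because exact labels satisfy algebraic relations and have a singular joint law. We repeatedly relocate the vertices on which a function depends, in the spirit of Moser–Tardos resampling [17], and move dense subgraphs as rigid bodies. What remains is estimated through an integrability bound for holonomy. The removal of rare events follows the idea of conditional low-degree arguments such as [6].

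Section 2 explains the formula for $D_*$, and Section 3 defines the model. Section 4 states the theorems, Section 5 specializes them to random rewiring, and Section 6 lists open questions. Geometric facts are collected in Appendix A and the proofs in Appendix B.

## 2. Motivating the Threshold

This section is informal and is not used in the proofs.

A cycle of correspondences can fail to close because one of its edges is wrong. As emphasized in [10], it can also fail to close because the connection is curved. A bounded cycle of correct edges of length $r$ has holonomy $O(r^2)$. A consistency test must therefore have a tolerance $\sigma$ of at least this size.

At tolerance $\sigma$, a structure group of dimension $q$ has about $K=\sigma^{-q}$ distinguishable elements. The graph on which HDM runs, whose vertices are points of fibres, then has $N=nK$ vertices. The outliers resemble a random graph of degree $k$ on these vertices. The correct edges in one neighborhood form sheets of size $m$ and degree $D$.

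A sheet contains small subgraphs that the outliers cannot imitate when
$$\frac{\log D}{\log m}>\frac{\log k}{\log N}.$$
Averaging over paths works instead when $D^2>k$. The better of these conditions gives $D_*$. Correspondences help because they enlarge the space over which the outliers are spread, while the sheets keep their size.

With exact data, holonomy is a deterministic function of the hidden positions, so one might hope to solve for it. In the sparse regime, however, the small subgraphs around a typical vertex have too few edges to overdetermine their positions. Their holonomies behave like noise of size $r^2$. Overdetermined subgraphs may still occur elsewhere in the graph, and much of the proof is devoted to showing that they do not help.

## 3. Fibre Learning with Outliers: The Formulation

### 3.1. Basic Setup

Let $M$ be a closed Riemannian manifold of dimension $d\ge1$. Let $G$ be a compact Lie group of dimension $q$, with a bi-invariant distance $d_G$ and Haar probability measure $dg$. Let $E\to M$ be a principal $G$-bundle with a smooth connection. We call points of $E$ *frames*. For frames $u,u'$ over nearby points $x,x'$, define $g(u,u')\in G$ by
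$$P_{x,x'}u'=u\cdot g(u,u'),$$
where $P_{x,x'}$ is parallel transport along the minimizing geodesic.

**Assumption 3.1.** The parameters $r,\sigma,s,t$ are fixed negative powers of $n$, and $nr^d$ and $nt$ are positive powers of $n$.

1. The frames $u_1,\dots,u_n$ are independent and uniform on $E$, with base points $x_1,\dots,x_n$. Given the frames, distinct pairs of indices are treated independently.
2. A pair with $d_M(x_i,x_j)\le r$ is an *inlier* with probability $s$. It then carries a label $Y_{ij}=Y_{ji}^{-1}\in G$, whose law depends only on $(u_i,u_j)$ and is supported within distance $\sigma$ of $g(u_i,u_j)$.
3. Every pair that is not an inlier is an *outlier* with probability $t$, and then carries a Haar distributed label. Otherwise $Y_{ij}=\varnothing$.

Only $Y$ is observed. The labels are *noisy* if the inlier law is Haar measure conditioned on the ball of radius $\sigma$ about $g(u_i,u_j)$. They are *exact* if inliers carry $g(u_i,u_j)$ itself. Exact labels satisfy the assumption for every $\sigma$. We write
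$$m=nr^d,\qquad D=sm,\qquad k=nt,\qquad K=\sigma^{-q},\qquad N=nK,\qquad p=\frac tK=\frac kN .$$
The notation $A\gg B$ means that $A\ge n^\eta B$ for some fixed $\eta>0$. Throughout, $n$ is large.

### 3.2. Recovery and Low-Degree Hardness

**Definition 3.2.** A triple $(i,j,g)$ is *$C$-correct* if $d_M(x_i,x_j)\le Cr$ and $d_G(g,g(u_i,u_j))\le C\sigma$. An algorithm achieves *recovery* if, for some constant $C$ and with probability $1-o(1)$, it outputs a list of $C$-correct triples in which every pair with $d_M(x_i,x_j)\le r$ appears.

The algorithm is given $G$, the parameters, and bounds on the geometry. It is not given $M$ or the connection. Group operations have unit cost.

Recovery cleans the input of HDM. If we keep the observed edges that agree with a listed triple up to $(C+1)\sigma$, then every inlier survives, and every surviving edge is short and accurate.

A function of $Y$ has *degree at most $L$* if it is a sum of bounded measurable functions, each depending on at most $L$ of the entries $Y_{ij}$. This is the coordinate degree of [13]. The dependence on those entries is arbitrary, so all representations of $G$ and exact algebraic tests are allowed.

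**Definition 3.3.** The model is *low-degree hard* if there is $c>0$ with the following property. For every fixed $C_0$ and all large $n$,
$$|\operatorname{Cov}(f(Y),X)|\le n^{-c}\sqrt{\operatorname{Var}f(Y)\operatorname{Var}X}$$
whenever $f$ has degree at most $n^c$, and $X=X(u_1,u_2)$ is square integrable and vanishes for $d_M(x_1,x_2)>C_0r$.

For example, $X$ may indicate that $1$ and $2$ are neighbors, or be any function of the transport between them when they are.

## 4. Thresholds on Principal and Unit Tangent Bundles

### 4.1. Principal Bundles

Put
$$D_*=k^{\min\{1/2,\ \log m/\log N\}},\qquad D_{\mathrm{stat}}=\max\Big\{1,\sqrt{km/N}\Big\}.$$

**Theorem 4.1 (Efficient Recovery).** *Let $q\ge1$, and suppose that $\sigma\ge r^2$ or that the connection is flat. If $D\gg D_*$, then a randomized polynomial-time algorithm achieves recovery.*

**Theorem 4.2 (The Statistical Threshold).**

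*(i) Let $q\ge1$, and suppose that $\sigma\ge r^2$ or that the connection is flat. If $D\gg D_{\mathrm{stat}}$, then recovery is possible with unlimited computation.*

*(ii) Suppose that $D\ll1$, or that the labels are noisy and $D\ll D_{\mathrm{stat}}$. Then the conditional laws of $Y$ given any two values of $(u_1,u_2)$ are at total variation distance $o(1)$.*

**Theorem 4.3 (Hardness with Noise).** *If the labels are noisy and $D\ll D_*$, then the model is low-degree hard.*

The lower bounds hold for each individual bundle and connection, even if these are known, and they allow $G$ to be trivial. The proofs are in Appendix B.

**Corollary 4.4 (Flat Connections).** *If $q\ge1$, the connection is flat, the labels are exact, and $D\gg1$, then recovery is possible in polynomial time.*

Indeed, Theorem 4.1 applies with $\sigma=n^{-A}$ for every $A>0$, and the exponent of $D_*$ tends to zero as $A\to\infty$.

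### 4.2. Exact Transport on the Unit Tangent Bundle of the Sphere

For exact labels and a curved connection, Theorem 4.1 applies with $\sigma=r^2$. This discards the precision of the labels beyond the holonomy scale. The next theorem shows that, in the sparse regime, low-degree functions gain nothing from that precision.

**Theorem 4.5 (Hardness without Noise).** *Let $E=UTS^2\cong\mathrm{SO}(3)$, with $G=\mathrm{SO}(2)$, the Levi-Civita connection and exact labels. Set $\sigma=r^2$, so that $N=n^2/m$. If*
$$D\ll\min\big\{m^{1/3},\ k^{1/3},\ k^{\log m/\log N}\big\},$$
*then the model is low-degree hard. In particular, if $\max\{m,k\}\le N^{1/3}$, then recovery is possible in polynomial time for $D\gg D_*$, and the model is low-degree hard for $D\ll D_*$.*

The last assertion uses $k^{\log m/\log N}=m^{\log k/\log N}$. We prove Theorems 4.3 and 4.5 together in Appendix B.3.

## 5. The Random Rewiring Model on $\mathrm{SO}(3)$

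In the model of [7, 22], each edge of the neighborhood graph is kept with probability $s$ and is otherwise redirected at random. Its independent-edge version is Assumption 3.1 on $UTS^2$, with exact labels and $k=m$. If $m=n^\mu$, then $N=n^{2-\mu}$, and $m\le N^{1/3}$ means $\mu\le1/2$.

**Corollary 5.1.** *Let $k=m=n^\mu$ with $0<\mu\le1/2$, and put*
$$s_*=m^{-2(1-\mu)/(2-\mu)} .$$
*Recovery is possible in polynomial time if $s\gg s_*$. If $m^{-1}\ll s\ll s_*$, recovery is possible with unlimited computation, but the model is low-degree hard.*

The table compares the critical fractions $s$ for $k=m=n^\mu$, up to factors $n^{o(1)}$.

| Data | Computation | $0<\mu\le\frac12$ | $\mu=\frac12$ |
|---|---|---|---|
| graph without labels | efficient | $m^{-(1-\mu)}$ | $m^{-1/2}$ |
| exact Levi-Civita labels | efficient | $m^{-2(1-\mu)/(2-\mu)}$ | $m^{-2/3}$ |
| exact Levi-Civita labels | unlimited | $m^{-1}$ | $m^{-1}$ |
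| exact flat labels | efficient | $m^{-1}$ | $m^{-1}$ |

The lower bounds in the first two rows are low-degree bounds. The first row follows from Lemma B.3 and Theorem 4.3 with $G$ trivial. The spectral condition $D>\sqrt k$ reads $s>m^{-1/2}$, and the second row improves on it polynomially throughout this range.

The theorems also give an unconditional form of the premise of [10]. Take the orthonormal frame bundle of a manifold of dimension $d\ge7$, exact labels, and $k=m=n^{3/4}$. With $\sigma=r^2$ we have $N=n^{(d+3)/4}$. In the nonempty range
$$n^{9/(4d+12)}\ll D\ll n^{1/4},$$
the labelled graph permits recovery in polynomial time. By Theorem 4.2(ii), no test based on the unlabelled graph can tell whether two given objects are neighbors, whatever its running time.

## 6. Discussion and Future Work

The results measure the value of correspondences by the number $K$ of fibre positions they resolve, and show that curvature can limit this number even when the measurements are perfect. Three questions remain.

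1) *Larger Neighborhoods.* For exact labels and $k=m=n^\mu$ with $\mu>1/2$, our bounds do not match. They place the critical degree between $m^{1/3}$ and $m^{\min\{1/2,\,\mu/(2-\mu)\}}$.

2) *Other Curved Bundles.* Theorem 4.5 uses the homogeneity of the sphere. When curvature varies, a rare overdetermined subgraph may reveal something about its own location. We do not know whether this changes the threshold.

3) *Running Time.* The exponent of our running time grows as $D$ approaches $D_*$. A practical method that reaches substantially below $\sqrt k$ would be useful for class averaging.

## Appendix A. The Geometry of Short Loops

### A.1. Holonomy

The holonomy of a loop of small length $\lambda$ lies within $O(\lambda^2)$ of the identity, and is trivial for a flat connection. Hence, if $\ell$ is bounded and consecutive base points of $u_0,\dots,u_\ell$ are at distance $O(r)$, then
$$d_G\big(g(u_0,u_1)\cdots g(u_{\ell-1},u_\ell),\ g(u_0,u_\ell)\big)=O(\sigma),\tag{A.1}$$
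provided that $\sigma\ge r^2$ or the connection is flat. The same holds for a product of inlier labels.

### A.2. The Unit Tangent Bundle of the Sphere

Identify $UTS^2$ with $S^3/\{\pm1\}$, where $S^3\subset\mathbb C^2$. The Levi-Civita connection is the quotient of the Hopf connection. Write $d(z,z')$ for the distance between the base points of $z,z'\in S^3$. Then
$$|\langle z,z'\rangle|=\cos\tfrac12d(z,z'),\qquad g(z,z')=\frac{\langle z,z'\rangle^2}{|\langle z,z'\rangle|^2}.$$
The group $\mathrm U(2)$ acts transitively on frames and preserves distances and labels. Its center rotates the fibres.

**Lemma A.1.** *Fix $J\ge1$. Let $a,b,w,w'\in S^3$ satisfy $d(w,w')\le Jr$ and $d(a,b)\le(J+2)r$. Put $\delta=\tan\frac12d(a,b)$, $\delta'=\tan\frac12d(w,w')$, and*
$$\varpi=1+\frac r\delta\log\Big(2+\frac{\delta}{|\delta-\delta'|}\Big).$$

*(i) Let $U$ be Haar distributed in $\mathrm U(2)$. The law of $(g(a,Uw),g(b,Uw'))$, restricted to the event $d(a,Uw)\le r$, has density at most $C\varpi$.*

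*(ii) If one of $a,b$ is uniform and the other three frames are fixed, then for $T\ge1$,*
$$\mathbb P\{d(a,b)\le(J+2)r,\ \varpi\ge T\}\le Cr^2T^{-7/4}.$$

*Proof.* (i) Changing the phases of $b,w'$ only translates the labels. By the bi-invariance of Haar measure, we may therefore assume that $a=w=(1,0)$, and that $b,w'$ are positive multiples of $(1,\delta),(1,\delta')$. Write
$$U=\frac{e^{i\phi}}{\sqrt{1+|\zeta|^2}}\begin{pmatrix}1&-e^{i\chi}\bar\zeta\\ \zeta&e^{i\chi}\end{pmatrix}.$$
Here $\phi,\chi,\zeta$ are independent, the angles are uniform, and $\zeta\in\mathbb C$ has density $\pi^{-1}(1+|\zeta|^2)^{-2}$. The event implies $|\zeta|\le r$. The arguments of $\langle a,Uw\rangle$ and $\langle b,Uw'\rangle$ are $\phi$ and $\phi+\arg W$, where
$$W=1+\delta\delta'e^{i\chi}+\delta\zeta-\delta'e^{i\chi}\bar\zeta .$$

It suffices to bound the density of $\arg W$ on $|\zeta|\le r$. If $|\arg W-\vartheta|\le\epsilon$, then $|\operatorname{Im}(e^{-i\vartheta}W)|\le2\epsilon$. This imaginary part is affine in $\zeta$, with gradient of length $|\delta+\delta'e^{i(2\vartheta-\chi)}|$. So $\zeta$ lies in a strip, and the probability is at most
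$$C\epsilon r\int_0^{2\pi}\frac{d\chi}{|\delta+\delta'e^{i\chi}|}\le C\epsilon r\int_0^{2\pi}\frac{d\chi}{\max\{|\delta-\delta'|,\ \delta|\sin\chi|\}}\le C\epsilon\varpi .$$

(ii) The variable $\delta$ has density at most $2\delta$, and $\delta\le Cr$ on the event. This settles bounded $T$. For large $T$, the inequality $\varpi\ge T$ forces either $\delta\le r(T/2)^{-7/8}$ or $|\delta-\delta'|\le Cr\exp(-(T/2)^{1/8})$. Both have probability at most $Cr^2T^{-7/4}$. ∎

## Appendix B. Proofs of Theorems 4.1, 4.2, 4.3, and 4.5

Fix a maximal $\sigma$-separated set $\mathcal N\subset G$. It has $O(K)$ points. A ball of radius $O(\sigma)$ contains $O(1)$ of them and has Haar measure $O(1/K)$. Let $\psi_A$ be the indicator of the ball of radius $A\sigma$ about the identity, minus its Haar mean. The symbol $\lesssim$ hides constants and powers of $\log n$.

### B.1. Proof of Theorem 4.1

Call $(i,j,g)$ *good* if $d_M(x_i,x_j)\le r$ and $d_G(g,g(u_i,u_j))\le\sigma$. In that case let $\mathcal B$ be the ball of radius $r/2$ about the midpoint of $x_i,x_j$. Any two points of $\mathcal B$, including $x_i$ and $x_j$, are within distance $r$.

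A *test* receives a triple and a constant number $v$ of disjoint classes, each containing $\lfloor n/(2v\log^2n)\rfloor$ indices other than $i,j$. It runs in polynomial time and inspects only pairs among these indices and $i,j$, excluding $\{i,j\}$. It is *valid* if, for some $C$ and conditionally on any $u_i,u_j$, it accepts a good triple with probability at least $3/4$, and accepts a triple that is not $C$-correct with probability at most $1/4$.

**Lemma B.1.** *A valid test yields recovery in polynomial time.*

*Proof.* For each $i,j$ and $g\in\mathcal N$, run the test on $\lceil\log^2n\rceil$ disjoint systems of classes, and list the triple if a majority accepts. The runs are independent given $u_i,u_j$. Hoeffding's inequality and a union bound over the $O(n^2K)$ triples complete the proof. ∎

Motifs with the following properties were used for block models in [2, 3].

**Lemma B.2.** *For every rational $\theta\in(0,1)$ there is a connected graph $H$ with two nonadjacent roots, $v$ other vertices and $e=v/\theta$ edges, such that:*

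*(i) the roots together with any $a$ other vertices span at most $a/\theta$ edges;*

*(ii) a partition into $w+2$ parts that separates the roots has at least $\max\{1,w/\theta\}$ crossing edges.*

*Proof.* Ruciński and Vince [19] proved that, whenever $1\le v\le e\le\binom{v+1}2$, there is a graph with $v+1$ vertices and $e$ edges in which any $a+1$ vertices span at most $ae/v$ edges. Take $v/e=\theta$ with $v$ large. In this graph a partition into $w+1$ parts has at most $(v-w)/\theta$ internal edges, hence at least $w/\theta$ crossing edges. So the graph is connected, and it has a cycle since $e>v$.

Split a vertex of the cycle into two roots, giving one of its cycle edges to each. The result is connected. Both properties follow by merging the roots again. ∎

**Lemma B.3.** *Suppose that $\sigma\ge r^2$ or that the connection is flat. If $D\gg k^{\log m/\log N}$, there is a valid test. Here $G$ may be trivial.*

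*Proof.* Write $s=m^{-\theta_0}$ and $p=N^{-\theta_1}$. The hypothesis says that $0<\theta_0<\theta_1<1$. Choose a rational $\theta\in(\theta_0,\theta_1)$ and the graph $H$ of Lemma B.2.

By deleting observed edges independently, reduce $s$ until $m^vs^e=n^\epsilon$, where $\epsilon>0$ will be small. Given the frames and the remaining inliers, the other pairs are independently outliers with probability at most $t$. We keep the old value of $p$. Since $s\ge m^{-\theta_1}$, we have
$$p/s\le(m/N)^{\theta_1}.$$

The test looks for an observed copy of $H$ rooted at $i,j$, with its $a$-th other vertex in the $a$-th class. It accepts if there is such a copy, together with elements $h_a\in\mathcal N$ at its non-root vertices, for which
$$d_G(Y_{ab},h_a^{-1}h_b)\le A\sigma\quad\text{on every edge,}\qquad\text{where } h_i=1,\ h_j=g .$$
Here $A$ is a large constant. Exhaustive search takes polynomial time.

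*Good triples.* Let $Z$ count the copies that consist of inliers and lie in $\mathcal B$. By (A.1), each is accepted with $h_a$ a net point nearest to $g(u_i,u_a)$. We have $\mathbb EZ\gtrsim n^\epsilon$. By Lemma B.2(i), pairs of copies sharing $a\ge1$ non-root vertices contribute
$$\lesssim(m^as^{a/\theta})^{-1}=n^{-\epsilon a/v}$$
to $\operatorname{Var}Z/(\mathbb EZ)^2$. Other pairs are independent. Thus $Z>0$ with probability $1-o(1)$.

*Incorrect triples.* If an accepted copy contains a path of inliers between the roots, then the triple is $C$-correct by (A.1). Otherwise its inlier edges have $w+2$ components, with the roots in different ones. The number $x$ of its outlier edges is then at least $\max\{1,w/\theta\}$.

Fix which edges of $H$ are inliers. The expected number of placements realizing them is $O(m^v(n/m)^ws^{e-x})$. Given their labels, there are $O(K^w)$ compatible choices of $h$. For each choice, the outliers are present and compatible with probability $O(p^x)$. The expected number of such accepted copies is therefore at most a constant times
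$$m^vs^e\Big(\frac Nm\Big)^w\Big(\frac ps\Big)^x\le n^\epsilon\Big(\frac mN\Big)^{\theta_1x-w}\le n^\epsilon\Big(\frac mN\Big)^{\theta_1-\theta}.$$
This tends to zero when $\epsilon$ is small. ∎

**Lemma B.4.** *Let $q\ge1$, and suppose that $\sigma\ge r^2$ or that the connection is flat. If $D\ge n^\eta\sqrt k$, there is a valid test.*

*Proof.* Fix an integer $\ell\ge2+2/\eta$ and a large constant $A$. Sum over observed paths $i=i_0,i_1,\dots,i_\ell=j$ with $i_a$ in the $a$-th class:
$$Z=\sum\psi_A\big(g^{-1}Y_{i_0i_1}\cdots Y_{i_{\ell-1}i_\ell}\big).$$
Accept if $Z\ge z:=D^\ell m^{-1}(\log n)^{-2\ell}$. Write $Z=Z_0+Z_1$, where $Z_0$ collects the paths that consist of inliers.

For a triple that is not $C$-correct, with $C$ large, (A.1) gives $Z_0\le0$. For a good triple, every term of $Z_0$ is $1-o(1)$. The number of inlier paths in $\mathcal B$ has mean at least a constant times $z\log^2n$. Its relative variance is $\lesssim D^{-1}+mD^{-\ell}$, where the two terms come from partial and complete overlaps. Hence $Z_0\ge2z$ with probability $1-o(1)$.

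It remains to show that $\mathbb EZ_1^2=o(z^2)$. If an outlier edge belongs to exactly one of two paths, integrating its label makes the expected product of their terms zero. If they have the same $b\ge1$ outlier edges, the expected product is at most $\|\psi_A\|_2^2=O(1/K)$.

In the latter case, removing the outliers from the union of the paths leaves $b+1$ connected pieces. Each is a union of two inlier paths with common endpoints and common length $\ell_a\ge0$, where $\sum_a\ell_a=\ell-b$. The expected number of such unions is $O(n^{b-1}t^b)$, times a factor $m^\rho s^{e'}$ for each piece with $\rho+1$ vertices and $e'$ edges. This factor is $D^{\ell_a}$ if the two paths coincide. Otherwise the piece contains a cycle, and the factor is at most $D^{2\ell_a}/m$. Consequently
$$\frac{\mathbb EZ_1^2}{z^2}\lesssim\max_{b,(\ell_a)}\ \frac{m^2}N\Big(\frac k{D^2}\Big)^b\prod_a\max\{D^{-\ell_a},m^{-1}\}.$$
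If some factor of the product equals $m^{-1}$, the right side is at most $n^{-2\eta}$. Otherwise it is at most $n\cdot n^{-2\eta b}n^{-\eta(\ell-b)}\le n^{-1}$. ∎

*Proof of Theorem 4.1.* If $D\gg D_*$, one of Lemmas B.3 and B.4 applies. Now use Lemma B.1. ∎

### B.2. Proof of Theorem 4.2

*Proof of (i).* Let $D\ge n^\eta\max\{1,\sqrt{mp}\}$ and $\delta=n^{-\eta/8}$. For a suitable integer $m_0$ of order $m$, with high probability every ball of radius $r/2$ contains between $m_0+2$ and $O(m)$ sample points. Condition on such frames and fix $i,j$. The estimates below fail with probability $O(n^{-3})$, so they hold for all pairs together.

A *patch* is a set $S$ of $m_0$ indices other than $i,j$, with a map $h:S\to\mathcal N$. For disjoint $S',S''\subset S$, let $Z(S',S'')$ be the sum of $\psi_A(h_aY_{ab}h_b^{-1})$ over observed pairs in $S'\times S''$. Different pairs contribute independent bounded terms of variance $O(s+p)$. There are $e^{O(m\log n)}$ such sums. By Bernstein's inequality, all of them differ from their means by $\lesssim m(\sqrt D+\sqrt{mp}+1)$, hence by at most $\delta^3sm_0^2$.

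Call a patch *coherent* if
$$Z(S',S'')\ge\tfrac12s|S'||S''|-\delta^3sm_0^2\quad\text{for all disjoint }S',S''\subset S.$$
For $A$ large, (A.1) shows that any $m_0$ points in a ball of radius $r/2$ support a coherent patch: take $h_a$ nearest to $g(u,u_a)$, where $u$ is a frame at the center.

Conversely, consider a coherent patch. Call $a,b$ *close* if $d_M(x_a,x_b)\le r$ and $d_G(h_ag(u_a,u_b),h_b)\le(A+1)\sigma$. A pair contributes at most $s$ to the mean, and at most $0$ unless it is close. So at least a third of the pairs between any two disjoint sets of size at least $\delta m_0$ are close.

Some $a_0$ therefore has at least $m_0/7$ close partners, and all but $\delta m_0$ indices are within two close steps of $a_0$. We call these indices the *core*. They satisfy
$$d_M(x_a,x_{a_0})\le2r,\qquad d_G\big(h_a,\ h_{a_0}g(u_{a_0},u_a)\big)=O(\sigma).\tag{B.1}$$

Choose a maximal family $\mathcal F$ of coherent patches whose index sets have pairwise intersections smaller than $\sqrt\delta\,m_0$. A ball of radius $3r$ holds $O(m)$ points, so by inclusion–exclusion it contains the cores of $O(1)$ members. Thus $|\mathcal F|=O(n)$. The family does not depend on the observations at $i$ or $j$.

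Fix a constant $A'$ much larger than $A$. For $h_i\in\mathcal N$, say that $(i,h_i)$ is *attached* to a member $(S,h)$ if
$$\sum_{a\in S,\ Y_{ia}\ne\varnothing}\psi_{A'}(h_iY_{ia}h_a^{-1})\ge\tfrac12\sqrt\delta\,sm_0,$$
and likewise for $j$. By Bernstein's inequality, these polynomially many sums are all within $\delta sm_0$ of their means. Output $(i,j,h_i^{-1}h_j)$ whenever both are attached to the same member.

Indices outside the core contribute at most $\delta sm_0$ in absolute value to a mean. Attachment therefore requires a core index $a$ with $d_M(x_i,x_a)\le r$ and $d_G(h_ig(u_i,u_a),h_a)=O(\sigma)$. By (B.1) and (A.1), every output is $C$-correct.

Finally, let $d_M(x_i,x_j)\le r$. The midpoint ball supports a coherent patch. By maximality, some member of $\mathcal F$ has at least $\sqrt\delta\,m_0$ points in that ball. Take $h_i$ nearest to $h_{a_0}g(u_{a_0},u_i)$. Every inlier from $i$ to the core contributes $1-o(1)$, so the mean is at least $(1-o(1))\sqrt\delta\,sm_0$. Thus $i$ is attached, and so is $j$. ∎

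*Proof of (ii).* Let $\nu=(1-t)\delta_\varnothing+t\,dg$. Condition on all frames. With high probability only $O(m)$ pairs meeting $\{1,2\}$ have a law different from $\nu$. Each of these has a law $(1-s)\nu+sQ$, at total variation distance at most $s$ from $\nu$. For noisy labels its $\chi^2$-divergence from $\nu$ is $O(s^2/p)$.

By hypothesis either $ms\to0$, or the labels are noisy and $ms^2/p=D^2/(mp)\to0$. Replacing all these laws by $\nu$ therefore costs $o(1)$ in total variation. The resulting law does not depend on $u_1,u_2$. ∎

### B.3. Proofs of Theorem 4.3 and Theorem 4.5

We refer to the two theorems as the *noisy case* and the *exact case*. In the exact case $d=2$ and $K=r^{-2}$. Put
$$\kappa=\begin{cases}\min\{1/2,\ \log m/\log N\}&\text{in the noisy case,}\\ \min\{1/3,\ \log m/\log N\}&\text{in the exact case,}\end{cases}\qquad\tau=\frac\kappa{1-\kappa}.$$
Thus $\tau\le1$, and $\tau\le1/2$ in the exact case. Choose $\eta\in(0,1)$ such that $D\le n^{-\eta}k^\kappa$ and, in the exact case, $s\le n^{-\eta}m^{-2/3}$. Since $k^\kappa\le m$, we have $s\le n^{-\eta}$ in both cases.

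Let $L=\lfloor n^c\rfloor$, where $c>0$ is small in terms of $\eta$, $d$ and the exponent of $r$. Fix $C_0$ and an integer $J\ge C_0+2+2/\eta$, and set $R=2L(J+1)r$. In factors $L^{Ce}$ the exponent $C$ is absolute; other constants are absorbed because $L\to\infty$.

Fix $f$ of degree at most $L$, and frames $u_1^*,u_2^*$ whose base points are within $C_0r$. A star denotes conditioning on $(u_1,u_2)=(u_1^*,u_2^*)$. Our aim is the estimate
$$|\mathbb E^*f-\mathbb Ef|\le Cn^{-\eta/4}\Big(\sqrt{\mathbb E^*f^2}+\sqrt{\mathbb Ef^2}\Big).\tag{B.2}$$

A *configuration* $\omega$ consists of the frames and the set $I$ of labelled inlier edges. Draw $\omega_0$ from the model, with inlier set $I_0$. Add a *ghost*: the additional frames $u_1^*,u_2^*$ for the indices $1,2$, with their own independently drawn inlier edges. Let $I_*$ be obtained from $I_0$ by replacing the edges at $1,2$ with those of the ghost. Edges drawn on different occasions are always regarded as different.

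#### B.3.1. Averaging over the Outliers

Let $f=\sum_{\bar\alpha}f_{\bar\alpha}$ be the Hoeffding decomposition with respect to the product of the laws $\nu$, defined pointwise by integration. The term $f_{\bar\alpha}$ depends only on the pairs in $\bar\alpha$, has $\nu$-mean zero in each of them, and vanishes if $|\bar\alpha|>L$.

For a set $\alpha$ of labelled edges on distinct pairs $\bar\alpha$, let $\hat f(\alpha)$ be the value of $f_{\bar\alpha}$ at its labels. If a pair is repeated, put $\hat f(\alpha)=0$. Define
$$\partial_\gamma F(I)=\sum_{\alpha\subset I\setminus\gamma}\hat f(\gamma\cup\alpha),\qquad F=\partial_\emptyset F .$$

**Lemma B.5.** *We have $F(I)=\mathbb E[f\mid I]$. For any inlier sets $I,I'$,*
$$\partial_\gamma F(I)=\sum_{\beta\subset(I\triangle I')\setminus\gamma}(-1)^{|\beta\setminus I|}\,\partial_{\gamma\cup\beta}F(I').\tag{B.3}$$
*Moreover, summing over sets $\bar\gamma$ of pairs not used by $I$,*
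$$\sum_{\bar\gamma}t^{|\bar\gamma|}\int_{G^{\bar\gamma}}\big(\partial_{(\bar\gamma,g)}F(I)\big)^2dg\le\mathbb E[f^2\mid I].\tag{B.4}$$

*Proof.* Given $I$, the other entries of $Y$ are independent with law $\nu$. As a function of them, $f$ has a Hoeffding component on $\bar\gamma$ whose value at $g\in G^{\bar\gamma}$ is $\partial_{(\bar\gamma,g)}F(I)$. This gives the first claim, and orthogonality gives (B.4). Identity (B.3) is Taylor's formula for a multilinear polynomial in the edge indicators. ∎

In particular, $\mathbb E^*f-\mathbb Ef=\mathbb E[F(I_*)-F(I_0)]$.

#### B.3.2. Rigid Blocks

A multigraph is *sparse* if any $j$ of its nodes, $2\le j\le2L$, span fewer than $\frac32(j-1)$ edges. It is *tight* if every partition of its nodes into $j$ parts has at least $\frac32(j-1)$ crossing edges.

In the exact case, a partition of the indices into *blocks* is *adapted* to a configuration if each block has at most $J$ indices and induces a tight inlier graph, and if contracting the blocks gives a sparse multigraph. There is at most one adapted partition. Indeed, if a block of one met $j\ge2$ blocks of another, its tightness would contradict sparsity. Tight graphs are connected, so each block has diameter at most $Jr$.

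A *copy* of a block is obtained by applying a Haar element of $\mathrm U(2)$ to its frames and keeping its internal inlier edges. The orbit of the frames, together with these edges, is the *template* of the block. For any fixed partition, conditionally on the templates, the original blocks are themselves independent copies.

We regard a new copy, or the ghost, as one additional node. It is *harmless* if adding it and its inlier edges to the contracted graph of $\omega_0$ leaves that graph sparse.

In the noisy case these notions are simpler. Only the partition into singletons is called adapted, a copy is a fresh uniform frame, templates are trivial, and every node is harmless.

**Lemma B.6.** *There is an event $\mathcal G$ of probability $1-O(n^{-\eta/2})$, determined by $\omega_0$ and the ghost, on which:*

*(i) $\omega_0$ has an adapted partition in which $1$ and $2$ are singletons;*

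*(ii) the ghost is harmless and has no edge $\{1,2\}$;*

*(iii) given $\omega_0$, a fresh copy of any block, with freshly drawn inlier edges to the original points, is harmless with probability at least $1-n^{-\eta/2}$.*

*Proof.* The ghost has the edge $\{1,2\}$ with probability at most $s$. This settles the noisy case, so we consider the exact case.

A *probe* at $y\in M$ is a node joined to each sample point within $(J+1)r$ of $y$ by an independent $\mathrm{Bin}(J,s)$ number of edges. Fix either a sample index or a probe. For $1\le v\le2JL$, the expected number of connected subgraphs containing it, with $v$ further vertices and $\lceil3v/2\rceil$ edges, is at most
$$(Cm)^v\big(C(v+1)^2s\big)^{\lceil3v/2\rceil}\le n^{-\eta v}.\tag{B.5}$$
A connected graph on these vertices with more edges contains such a subgraph.

Start from singletons. While the contracted graph is not sparse, merge a minimal violating set of blocks. By minimality, this set is tight in the contracted graph.

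The merged block is tight in the original graph as well. To see this, take a partition of it into $j$ parts, whose join with the old blocks has $j'$ parts. If the old block $B$ meets $j_B$ parts, then $\sum_B(j_B-1)\ge j-j'$. So there are at least $\frac32(j-j')$ crossing edges inside old blocks, and at least $\frac32(j'-1)$ between them.

The first block with more than $J$ indices would have at most $2JL$. By (B.5), this occurs with probability at most $n\sum_{v\ge J}n^{-\eta v}=O(1/n)$. Similarly, $1$ or $2$ lies in a nontrivial block with probability $O(n^{-\eta})$. This proves (i).

If a probe is not harmless, take a minimal violating set, which is connected and contains the probe, and restore the internal edges of its blocks. We obtain a connected subgraph with $v\le2JL$ further vertices and at least $3v/2$ edges. By (B.5), this has probability $O(n^{-\eta})$.

The edges of the ghost are stochastically dominated by those of a probe at a fixed point, which gives (ii). The edges of a copy of any block are dominated by those of a probe at a uniform point. Markov's inequality for this one probe gives (iii) for all blocks simultaneously. ∎

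#### B.3.3. The Density of the Labels

Fix templates with at most $J$ points and diameter at most $Jr$. Let $H$ be a multigraph without loops or isolated nodes, whose nodes are independent copies of these templates and possibly the ghost. Each edge joins specified points of its two nodes. Suppose that $H$ has $e\le L$ edges and rank $\rho$, the number of nodes minus the number of components.

Give each edge an inlier label. Let $\varphi_H$ be the density on $G^e$ of the law of these labels, restricted to the event that all edges have length at most $r$.

**Lemma B.7.** *In the noisy case, and in the exact case if $H$ is sparse, this density exists and*
$$\int\varphi_H^{1+\tau}\,dg\le L^{Ce}\,r^{d\rho}\big(r^{d\rho}K^{e-\rho}\big)^\tau .$$

*Proof.* In the noisy case, expose the nodes along a spanning forest, taking the ghost as a root if it is present. Each forest edge is short with conditional probability $O(r^d)$, and its label is then Haar distributed. Each remaining label has conditional density $O(K)$. Thus $\|\varphi_H\|_1\le C^er^{d\rho}$ and $\|\varphi_H\|_\infty\le C^er^{d\rho}K^{e-\rho}$, which suffices.

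In the exact case, invariance allows us to treat the ghost as one more copy. The bound is multiplicative over components, so assume that $H$ is connected. On the event in question, all its points are within $R$ of one another.

*An ordering.* By sparsity, $H$ is simple and each subgraph has a node of degree at most two. Order the nodes so that each has at most two edges to earlier nodes. Among the nodes other than the first, let $v_i$ be the number with exactly $i$ such edges. Then $v_0+v_1+v_2=\rho$ and $v_1+2v_2=e$, so
$$2v_0+v_1=2\rho-e .$$

A node with two earlier edges joins its own points $w,w'$ to points $a,b$ in two distinct earlier nodes. Associate with it the weight $\varpi$ of Lemma A.1. This weight is determined by the earlier nodes and is almost surely finite. Split the law of the labels as $\sum_{\mathbf j}\varphi_{\mathbf j}$, according to the vector $\mathbf j\in\mathbb Z_{\ge0}^{v_2}$ of the numbers $\lfloor\log_2\varpi\rfloor$. Let $|\mathbf j|$ be the sum of its entries.

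*The supremum bound.* We estimate the probability that the class is $\mathbf j$ and the labels lie in a given box of side $\epsilon\le r^2$. Expose the nodes in order. A node with one earlier edge costs $Cr^2\epsilon$. By Lemma A.1(i), a node with two earlier edges and class $j$ costs $C2^j\epsilon^2$.

Consider a node with no earlier edge, other than the first, and fix a reference frame in each template. Its reference point must lie within $R$ of that of the first node. Join the two by a path through $H$ and the templates, of length at most $R$. The box and the templates determine the transport along this path up to $L\epsilon$, and the holonomy of the resulting loop is $O(R^2)$. Hence the direct transport between the reference frames must lie in a prescribed arc of length $O(R^2)$. This transport is uniform given the positions, so the node costs $CR^4$.

Multiplying these costs shows that $\varphi_{\mathbf j}$ is a bounded density, with
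$$\|\varphi_{\mathbf j}\|_\infty\le L^{Ce}\,r^{2(2\rho-e)}\,2^{|\mathbf j|}.\tag{B.6}$$

*The mass bound.* Form a multigraph $\Gamma$ on the nodes of $H$ by joining the two earlier neighbors of each node that has two. Suppose that a set of $u$ nodes spans $y\ge1$ edges of $\Gamma$. Adding the nodes that produced these edges gives a subgraph of $H$ with at most $u+y$ nodes and at least $2y$ edges. Sparsity gives $2y<\frac32(u+y-1)$, that is, $y<3(u-1)$.

By Nash-Williams' theorem [18], a multigraph in which any $u\ge1$ nodes span at most $3(u-1)$ edges is a union of three forests. One of these forests carries at least $|\mathbf j|/3$ of the total class.

Expose the nodes along this forest, starting from the first node. Each root of another tree, including an isolated node, costs $CR^2$. By Lemma A.1(ii), each forest edge of class $j$ costs $Cr^22^{-7j/4}$. Therefore
$$\|\varphi_{\mathbf j}\|_1\le L^{Ce}\,r^{2\rho}\,2^{-7|\mathbf j|/12}.\tag{B.7}$$

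Finally, Minkowski's inequality gives
$$\|\varphi_H\|_{1+\tau}\le\sum_{\mathbf j}\big(\|\varphi_{\mathbf j}\|_1\|\varphi_{\mathbf j}\|_\infty^\tau\big)^{1/(1+\tau)} .$$
Since $\tau\le\frac12<\frac7{12}$, the sum over $\mathbf j$ costs only $C^e$. The result follows from (B.6), (B.7) and $r^{2(2\rho-e)}=r^{2\rho}K^{e-\rho}$. ∎

#### B.3.4. Relocating the Blocks

*Proof of Theorems 4.3 and 4.5.* We construct an expansion on $\mathcal G$, using the adapted partition of $\omega_0$.

*Step 1: the expansion.* To *move* a family of blocks, replace them by independent copies and redraw all inlier edges between different blocks that meet the family. We condition on two requirements:

- each new copy is harmless;
- each new copy is farther than $R$ from the ghost and from every other copy created in this sequence of moves.

We shall use at most $L$ successive moves, each of at most $2L$ blocks. By Lemma B.6, the requirements fail with probability $O(Ln^{-\eta/2}+L^4R^d)$, which is less than $1/2$ when $c$ is small.

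Apply (B.3) to $I_*$ and $I_0$. For each nonempty $\beta_1\subset I_*\triangle I_0$, move the blocks touched by $\beta_1$, obtaining $\omega_1$ with inlier set $I_1$. Apply (B.3) again to express $\partial_{\beta_1}F(I_0)$ at $I_1$.

In general, given $\gamma=\beta_1\cup\dots\cup\beta_j$, move all blocks touched by $\gamma$ to obtain $\omega_j$. Keep the term $\partial_\gamma F(I_j)$, and continue with each nonempty $\beta_{j+1}\subset(I_{j-1}\triangle I_j)\setminus\gamma$. Different continuations use independent randomness. Discard $\gamma$ if it repeats a pair or has more than $L$ edges, since then $\partial_\gamma F=0$.

Calling each retained sequence $(\beta_1,\dots,\beta_j)$ a *branch*, we obtain the finite identity
$$F(I_*)-F(I_0)=\sum_{\text{branches}}\pm\,\partial_\gamma F(I_j).\tag{B.8}$$

For a branch, let $H$ be the multigraph formed by $\gamma$ on the nodes on which its edges were drawn. These nodes are original blocks, earlier copies, and possibly the ghost. None of them is used in $\omega_j$. Also, no pair of $\gamma$ is an inlier in $\omega_j$, because the last move placed its two blocks far apart.

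In the exact case, consider the contracted graph of $\omega_0$ together with the ghost and all copies and edges created along the branch. A connected subgraph with at most $2L$ nodes has diameter at most $R$, so it contains at most one non-original node. By harmlessness, the whole graph is sparse. Hence $H$ is sparse, and the partition is still adapted to $\omega_j$.

*Step 2: decoupling.* The *pattern* $\mathfrak h$ of a branch records, for each edge of $\gamma$, its pair of indices, the set $\beta_i$ containing it, and the version of each endpoint: ghost, original, or the number of the move that created it. A pattern determines at most one branch. Let $e$ and $\rho$ be the size and rank of its graph $H$, and put
$$\Lambda_{\mathfrak h}=(s/t)^e\varphi_H .$$
This function depends on the templates, which moves do not change. Let $\mathcal H(\omega)$ be the set of patterns that can occur for the partition adapted to $\omega$, and let it be empty if there is no such partition.

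We claim that for every nonnegative function $\Phi$,
$$\mathbb E\Big[\mathbf 1_{\mathcal G}\sum_{\text{branches}}\Phi(\mathfrak h,g_\gamma,\omega_j)\Big]\le\mathbb E\sum_{\mathfrak h\in\mathcal H(\omega)}2^e\int\Phi(\mathfrak h,g,\omega)\,t^e\Lambda_{\mathfrak h}(g)\,dg.\tag{B.9}$$
Here $g_\gamma$ is the vector of labels of $\gamma$, and $\omega$ on the right has the law of the model.

To prove this, fix a partition and a pattern. In a reference experiment, draw $\omega_0$ and the ghost, and perform the $j$ prescribed moves of blocks of this fixed partition without any conditioning. The final configuration then has the law of the model. Given the templates, it is independent of the edges named in $\mathfrak h$, since those involve only nodes that it does not use. The law of their labels, on the event that they are all present, has density $s^e\varphi_H=t^e\Lambda_{\mathfrak h}$.

On the event that $\mathcal G$ holds with this partition and that this pattern occurs, the actual experiment has density at most $2^j\le2^e$ with respect to the reference experiment. On that event the partition is also adapted to the final configuration. Summing over patterns and partitions proves (B.9), because a configuration has at most one adapted partition.

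*Step 3: counting patterns.* List the edges of a pattern in the order of the sets $\beta_i$. Each edge has an endpoint in $\{1,2\}$ or in a block met earlier. If it meets a new block other than $\{1\}$ or $\{2\}$, there are at most $n$ choices for that endpoint, and the rank of $H$ increases. All other choices cost $L^C$ per edge. Thus there are at most $L^{Ce}n^\rho$ patterns of size $e$ and rank $\rho$.

By Lemma B.7,
$$n^\rho\int t^e\Lambda_{\mathfrak h}^{1+\tau}dg\le L^{Ce}\Big(\frac{m^{1+\tau}}{N^\tau}\Big)^\rho\Big(\frac{s^{1+\tau}}{p^\tau}\Big)^e\le L^{Ce}\Big(\frac{D^{1+\tau}}{k^\tau}\Big)^e\le L^{Ce}n^{-\eta e}.$$
The middle inequality uses $\rho\le e$ and $m^{1+\tau}\ge N^\tau$, which follows from $\kappa\le\log m/\log N$. For small $c$ we conclude that, for every $\omega$,
$$\sum_{\mathfrak h\in\mathcal H(\omega)}4^e(L+1)^{3e}\int t^e\Lambda_{\mathfrak h}^{1+\tau}dg\le n^{-\eta/2}.\tag{B.10}$$

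*Step 4: truncation.* Let $\mathcal E\subset\mathcal G$ be the event that $\Lambda_{\mathfrak h}(g_\gamma)\le1$ on every branch. Since $\Lambda\mathbf 1_{\Lambda>1}\le\Lambda^{1+\tau}$, (B.9) and (B.10) give $\mathbb P(\mathcal E^c)=O(n^{-\eta/2})$. By the Cauchy–Schwarz and Jensen inequalities,
$$\mathbb E\big[\mathbf 1_{\mathcal E^c}|F(I_*)-F(I_0)|\big]\le Cn^{-\eta/4}\Big(\sqrt{\mathbb E^*f^2}+\sqrt{\mathbb Ef^2}\Big).$$

By (B.8) and (B.9), the contribution of $\mathcal E$ is at most
$$\mathbb E\sum_{\mathfrak h}2^e\int\big|\partial_{(\bar\gamma,g)}F(I)\big|\;\Lambda_{\mathfrak h}\mathbf 1_{\Lambda_{\mathfrak h}\le1}\;t^e\,dg,$$
where the sum runs over the patterns in $\mathcal H(\omega)$ whose pairs $\bar\gamma$ are not used by $I$. At most $(L+1)^{3e}$ patterns have a given $\bar\gamma$. Also $\Lambda^2\mathbf 1_{\Lambda\le1}\le\Lambda^{1+\tau}$. The Cauchy–Schwarz inequality, (B.4) and (B.10) therefore bound this expression by $n^{-\eta/4}\sqrt{\mathbb Ef^2}$. This proves (B.2).

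Finally, center $f$, multiply (B.2) by $|X(u_1^*,u_2^*)|$, and integrate over the two frames. Another application of the Cauchy–Schwarz inequality yields
$$|\operatorname{Cov}(f,X)|\le Cn^{-\eta/4}\sqrt{\operatorname{Var}f\cdot\mathbb EX^2}.$$
Since $\mathbb P(X\ne0)=O(r^d)$, we have $\mathbb EX^2\le2\operatorname{Var}X$. Taking $c<\eta/4$ completes the proof of both theorems. ∎
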